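# Interior regularity for the nonlocal Monge–Ampère equation of Caffarelli and Silvestre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli and Silvestre asked how regular a convex solution of $\mathrm{MA}_s u=1$ in a ball must be. We prove that every solution is $C^1$. Away from segments in its graph that reach the boundary, it is $C^{3+s}$ with positive definite Hessian, and the exponent $3+s$ is optimal. A uniform interior $C^1$ estimate holds if $s<n/(n-1)$ and fails if $s>n/(n-1)$. The main tool is a nonlocal Pogorelov estimate.

## 1. Introduction

Throughout, $n\ge2$, $1<s<2$ and $p=s/n$. For convex $u:\mathbb R^n\to\mathbb R$, Caffarelli and Silvestre [CS] defined, at every point $x$,
$$\mathrm{MA}_su(x)=c_{n,s}\sup_{b\in\partial u(x)}\ \inf_K\int\big(u(x+z)-u(x)-b\cdot z\big)K(z)\,dz .$$
The infimum is over all kernels with the same distribution function as $|z|^{-n-s}$. Suitably normalized, this operator tends to $(\det D^2u)^{1/n}$ as $s\to2$. By rearrangement [CS, §3], we can choose $c_{n,s}$ so that
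$$\mathrm{MA}_su(x)=\sup_{b\in\partial u(x)}\int_0^\infty\big|\{y:u(y)-u(x)-b\cdot(y-x)<t\}\big|^{-p}\,dt .$$

**Previous results.** In [CS], the global problem $\mathrm{MA}_su=u-\phi$ in $\mathbb R^n$, with $\phi$ smooth, strictly convex and asymptotically conical, is shown to have a $C^{1,1}$ solution. Caffarelli and Soria-Carro [CSC] extended this to a family of related operators. These results are global. In [CS, §6.5] the authors note that local results are lacking, and ask:

> Assume $u$ is a convex function which satisfies $\mathrm{MA}_su=1$ in $B_1$. How regular is $u$ in $B_{1/2}$?

For the different operator of Caffarelli and Charro and its relatives, regularity is known once a semiconcavity bound is available [CC, CGS]. Maldonado and Stinga [MS] developed a linear counterpart of these theories. They proved a Harnack inequality for fractional powers of the linearized Monge–Ampère operator, taking as given a $C^3$ potential with positive Hessian. To our knowledge, no interior regularity theorem for $\mathrm{MA}_s$ was known, nor any regularity beyond $C^{1,1}$.

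**New results.** A *solution in $\Omega$* is a convex $u:\mathbb R^n\to\mathbb R$ with $\mathrm{MA}_su=1$ at every point of $\Omega$. We write $C^{3+s}=C^{4,s-1}$.

**Theorem 1.** *Let $u$ be a solution in a bounded open set $\Omega$.*

*(a) $u\in C^1(\Omega)$.*

*(b) For each $x\in\Omega$, either $u$ is affine on a segment joining $x$ to $\partial\Omega$, or $u\in C^{3+s}$ and $D^2u>0$ in a neighborhood of $x$.*

In particular, strictly convex solutions belong to $C^{3+s}_{\rm loc}(\Omega)$. Nothing but convexity is assumed outside $\Omega$. The first alternative in (b) does occur, for instance for a multiple of $(|x|-1)_+$ in $B_1$.

**Theorem 2.** *(a) For every $n$ and $s$ there is a Lipschitz solution in $B_1$ that satisfies the second alternative at $0$ but is not $C^{3+s+\varepsilon}$ near $0$ for any $\varepsilon>0$.*

*(b) If $s<n/(n-1)$, then for each $L$ the gradients of the solutions in $B_1$ that are $L$-Lipschitz on $\mathbb R^n$ are equicontinuous on $B_{1/2}$. If $s>n/(n-1)$, this fails for some $L$.*

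The picture differs from that for $\det D^2u=1$ in two ways. There, solutions need not be $C^1$ when $n\ge3$ [C], while strictly convex solutions are $C^\infty$ [P].

We do not determine whether an individual solution is better than $C^1$ along segments reaching the boundary. We also leave open the case $s=n/(n-1)$ of Theorem 2(b).

**Method.** We write the operator as an integral, over the volume $m$, of the least integral of $u$ minus a supporting plane over sets of volume $m$. Shearing the graph in $\mathbb R^{n+1}$ gives an analogue of Pogorelov's estimate (Theorem 4.1). A transport inequality then bounds the Hessian of the Legendre transform. These two bounds make the equation uniformly elliptic. The contribution of the large sections is $C^{2,1}$ in the slope, and in general no better. This produces the exponent $3+s$.

## 2. Preliminaries

Write $\Delta_hw=w(\cdot+h)+w(\cdot-h)-2w$. Let $v$ be the Legendre transform of $u$, and let $\mathcal G$ be the interior of $\{v<\infty\}$. When $v(b)<\infty$, put
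$$\ell_b(y)=b\cdot y-v(b),\qquad \delta_b=u-\ell_b\ge0,\qquad F_b=\{\delta_b=0\},$$
$$S(b,t)=\{\delta_b<t\},\qquad V(b,t)=|S(b,t)|,\qquad M(b)=\int_0^\infty V(b,t)^{-p}dt .$$
The sections $S(b,t)$ are bounded exactly when $b\in\mathcal G$. Otherwise $M(b)=0$. By convexity, $V(b,t)/t^n$ is nonincreasing in $t$.

Call $x$ a *test point* if $u$ is touched from above at $x$ by a $C^2$ function. For the equation $M=f$ in $\Omega$, we call $u$:

- a *subsolution* if $M(\nabla u(x))\ge f(x)$ at all test points $x\in\Omega$;
- a *supersolution* if $M(b)\le f(x)$ for all $x\in\Omega$ and $b\in\partial u(x)$;
- a *weak solution* if it is both.

Unless stated otherwise, $f=1$.

Every solution is a weak solution with $\partial u(\Omega)\subset\mathcal G$. Indeed, if $b\in\partial u(x)\setminus\mathcal G$, then $F_b$ contains a half-line starting at $x$. At an interior point of that half-line, every supporting plane agrees with $u$ along it, so $\mathrm{MA}_su=0$ there.

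For $b\in\mathcal G$ and $m>0$, define
$$\varphi(b,m)=\min_{|E|=m}\int_E\delta_b=m\,v(b)+\Phi(b,m),\qquad \Phi(b,m)=\min_{|E|=m}\int_E(u-b\cdot y)\,dy .$$
The function $\Phi$ is concave in $b$. There is a convex minimizer $E(b,m)$. If $m>|F_b|$, it is the section $S(b,T)$ of volume $m$, and this defines $T=T(b,m)$. Otherwise it is a subset of $F_b$, and we put $T=0$. Thus $\partial_m\varphi=T$ and $\varphi\le mT$.

If $\Psi$ is smooth, convex and decreases to $0$, Tonelli's theorem gives
$$\int_0^\infty\Psi(V)\,dt=-\int_0^\infty T\,\Psi'\,dm=\int_0^\infty\varphi\,\Psi''\,dm. \tag{2.1}$$
In particular,
$$M(b)=\int_0^\infty\varphi(b,m)\,d\nu,\qquad d\nu=p(p+1)m^{-2-p}dm .$$

Let $\Gamma\subset\mathcal G$ be compact and convex. Since $v$ is bounded near $\Gamma$,
$$|y|\le C(1+\delta_b(y)),\qquad 1+\delta_{b'}\le C(1+\delta_b)\qquad(b,b'\in\Gamma). \tag{2.2}$$
The second inequality also holds for $b'\notin\Gamma$, as long as $b'$ and $v(b')$ stay bounded.

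**Lemma 2.1.** *Suppose $M$ is finite at some point of $\mathcal G$. Let $b,b',b\pm h\in\Gamma$ and $T=T(b,m)$. Differences are taken in the variable $b$.*

*(a) $|\Phi(b,m)-\Phi(b',m)|\le Cm(1+T)|b-b'|$, and $\int_{m_0}^\infty m(1+T)\,d\nu\le C(m_0)$ for $m_0>0$.*

*(b) For $m$ in a compact subset of $(0,\infty)$, $\ \Delta_h\Phi(b,m)\le-c|h|^2$.*

*(c) There is $C_0$ such that, if $T\ge C_0|h|(1+T)>0$, then $\Delta_h\Phi(b,m)\ge-Cm|h|^2(1+T)^2/T$.*

*(d) If $S=S(b,t)$, $m=|S|$ and $w=\Delta_hv$, then*
$$\Delta_h\varphi(b,m)\ge\int_S\big(w(b)-w(\nabla u(y))\big)\,dy,\qquad\int_S(\nabla u-b)\,dy=0 .$$

*Proof.* (a) Use each of $E(b,m)$, $E(b',m)$ as a competitor for the other slope, and apply (2.2). By (2.2), the quantities $1+T(b,m)$ for different slopes are comparable. So (2.1) gives the integral bound.

(b) The competitors $E(b,m)\pm k$, with $|k|\le1$, give
$$\Delta_h\Phi\le\int_{E(b,m)}\Delta_ku-2m\,h\cdot k\le C|k|^2-2m\,h\cdot k,$$
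because $D^2u$ is a locally finite measure. Take $k$ to be a small multiple of $h$.

(c) If $|E|=m$, then $\int_E(\delta_b-h\cdot y)\ge Tm-\int(T-\delta_b+h\cdot y)_+$. Equality holds for $h=0$ and $E=S(b,T)$. Hence
$$\Delta_h\Phi\ge-\int_{\{|\delta_b-T|\le|h\cdot y|\}}|h\cdot y|\,dy .$$
On the domain of integration, (2.2) gives $|h\cdot y|\le a:=C_0|h|(1+T)$. The volume of this domain is therefore at most $V(b,T+a)-V(b,T-a)\le Cma/T$.

(d) We use the transport argument of [CNV]. By the theorems of Brenier and McCann [V], there is a volume-preserving map $R:S\to E(b+h,m)$ which is the gradient of a convex function, with $\det DR=1$ a.e. in $S$. By the arithmetic–geometric mean inequality, $\operatorname{div}R\ge n$ as measures on $S$. So
$$\int_SR\cdot\nabla\delta_b=\int_S(t-\delta_b)\,d(\operatorname{div}R)\ge n\int_S(t-\delta_b)=\int_Sy\cdot\nabla\delta_b .$$
Young's inequality gives $u(R)-(b+h)\cdot R\ge R\cdot\nabla\delta_b-v(\nabla u+h)$. Also $y\cdot\nabla\delta_b-v(\nabla u)=u-b\cdot y$. Integrating,
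$$\Phi(b+h,m)\ge\Phi(b,m)-\int_S\big(v(\nabla u+h)-v(\nabla u)\big).$$
Add the same inequality for $-h$. The last identity in (d) holds because $\delta_b$ is constant on $\partial S$. ∎

## 3. Differentiability

**Proposition 3.1.** *Let $u$ be a weak solution and $x\in\Omega$. Assume that $\partial u(x)$ meets $\mathcal G$, or that $s<n/(n-1)$. Then $u$ is differentiable at $x$, and $M(\nabla u(x))=1$.*

This proves Theorem 1(a). It also shows that weak solutions with $\partial u(\Omega)\subset\mathcal G$ are solutions.

*Proof.* Subtract an affine function so that $u(x)=0$ and $0$ is in the relative interior of $\partial u(x)$. Under the first assumption, $0\in\mathcal G$. At every relative interior point $y$ of $F_0$ we have $\partial u(y)=\partial u(x)$. So we may assume that $x=0$ is such a point. Choose $\rho$ with $B_{3\rho}\subset\Omega$ and $\partial u=\partial u(0)$ on $F_0\cap B_{3\rho}$.

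Let $Q_t=\{u<t\}\cap B_\rho$. Then
$$\int_0^1|Q_t|^{-p}dt<\infty,\qquad\text{and hence}\qquad t|Q_t|^{-p}\to0\ \text{ as }t\to0. \tag{3.1}$$
If $0\in\mathcal G$, this follows from $|Q_t|\ge cV(0,t)$ and $M(0)\le1$. Otherwise $F_0$ contains a segment, so $|Q_t|\ge ct^{n-1}$, and $p(n-1)<1$ by assumption.

*Claim: if $\pm\beta\in\partial u(0)$, there is $b\in\partial u(0)$ with $M(b)\ge1$ and $b\cdot\beta\ge|\beta|^2/3$.*

Let $A_t=Q_t+3t\beta/|\beta|^2$, or $A_t=Q_t$ if $\beta=0$. For $\beta\neq0$, the bound $u(y)\ge|\beta\cdot y|$ gives $u\ge2t$ on $A_t$. By convexity, $\nabla u\cdot\beta\ge|\beta|^2/3$ a.e. there. For small $t$,
$$A_t\subset Q':=\{u<Ct\}\cap B_{2\rho}\subset CQ_t .$$

By John's lemma, choose affine coordinates in which $B_1\subset Q'\subset B_n$. In these coordinates, a subset of $A_t$ of measure at least $c$ lies at distance at least $c$ from $\partial Q'$. Near this subset, the gradient of $u/t$ and the mass of its Laplacian are bounded. By the Hardy–Littlewood maximal inequality, it contains a point $x_t$, with slope $b_t=\nabla u(x_t)$, such that
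$$\delta_{b_t}(x_t+z)\le Ct|z|^2\quad(|z|\le c),\qquad |\ell_{b_t}|\le Ct\ \text{ on }Q'.$$
In particular $x_t$ is a test point, so $M(b_t)=1$.

Return to the original coordinates. Let $b_*$ be one fixed slope among the $b_t$. For a constant $C_1\geq 1$ independent of $t$:

- $V(b_t,\tau)\ge c|Q_t|(\tau/t)^{n/2}$ for $\tau\le t$;
- $V(b_t,C_1\tau)\ge|Q_\tau|$ for $\tau\ge t$, because $Q_\tau\subset(\tau/t)Q_t$;
- $V(b_t,C_1\tau)\ge V(b_*,\tau)$ for $\tau\ge1$, by (2.2).

By (3.1), $\int_0^{C_1t}V(b_t,\tau)^{-p}d\tau\to0$, and on $(C_1t,\infty)$ the integrands have a common integrable majorant. Along a subsequence, $x_t$ converges to a point of $F_0\cap B_{3\rho}$ and $b_t\to b\in\partial u(0)$. Since $\liminf V(b_t,\tau)\ge V(b,\tau)$, we get $M(b)\ge1$. This proves the claim.

If $\partial u(0)\ne\{0\}$, apply the claim to $\beta\ne0$ and to $-\beta$. We obtain two distinct slopes in $\partial u(0)$ with $M=1$, and both lie in $\mathcal G$. Since $v$ is affine on $\partial u(0)$, Lemma 2.1(b) gives $M>1$ at their midpoint. This contradicts the supersolution property. So $\partial u(0)=\{0\}$, and the claim with $\beta=0$ gives $M(0)=1$. ∎

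## 4. A nonlocal Pogorelov estimate

**Theorem 4.1.** *Let $u$ be a weak solution of $M=f$ in $\Omega$, with $f\in C^{1,1}_{\rm loc}(\Omega)$. Let $\ell$ be affine. Suppose that $D=\{u<\ell\}$ is nonempty, $D\Subset\Omega$ and $\partial u(\overline D)\subset\mathcal G$. Then $u\in C^{1,1}_{\rm loc}(D)$, and $(\ell-u)\,|D^2u|$ is bounded in $D$.*

*Proof.* Assume $\ell=0$, and let $\Gamma$ be the convex hull of $\partial u(\overline D)$. Some ball compactly contains $D$ and all the sections $S(b,T(b,2)+1)$, $b\in\Gamma$. In Steps 1 and 2 we replace $u$ by a globally $L$-Lipschitz convex function that agrees with $u$ on this ball. This changes neither $D$ nor $\varphi(b,m)$ for $b\in\Gamma$ and $m\le2$.

For $|h|\le1/(2L)$, define $u_h$ implicitly by
$$u_h(y)=u\big(y-u_h(y)h\big).$$
Its epigraph is the image of that of $u$ under the shear $(y,z)\mapsto(y+zh,z)$. So $u_h$ is convex and $2L$-Lipschitz, and $|u_h-u|\le2L|h||u|$.

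Let $b\in\Gamma$ and $J=1+h\cdot b$. The set $\{u_h<(\ell_b+t)/J\}$ is the image of $S(b,t)$ under $y\mapsto y+(\ell_b(y)+t)h$, a map with Jacobian $J$. Therefore
$$\min_{|E|=m}\int_E\big(u_h-\ell_b/J\big)=\varphi(b,m/J)\qquad(m\le1). \tag{4.1}$$

We shall show that, for large $N$,
$$u_h+u_{-h}\le(2-N|h|^2)\,u\quad\text{on }\overline D,\qquad|h|\le N^{-1/2}. \tag{4.2}$$
Since $|u_h(x)-u(x-u(x)h)|\le2L^2|h|^2|u(x)|$, this gives $\Delta_ku(x)\le C|k|^2/|u(x)|$ for $|k|\le N^{-1/2}|u(x)|$. The theorem follows.

Suppose that (4.2) fails, with maximal excess $\mu_0>0$. The constants below do not depend on $N$ or $\mu_0$.

**Step 1: the maximum point.** For $\kappa>0$, maximize
$$u_h(y_+)+u_{-h}(y_-)-(2-N|h|^2)u(x)-\frac{|y_+-x|^2+|y_--x|^2}{2\kappa}$$
over $x\in\overline D$, $y_\pm\in\mathbb R^n$ and $|h|\le N^{-1/2}$. Let $\mu\ge\mu_0$ be the maximum. At a maximum point, put
$$\tau=|h|,\qquad z=u(x),\qquad z_\pm=u_{\pm h}(y_\pm),\qquad q_\pm=(y_\pm-x)/\kappa .$$
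The function $u_{\pm h}$ is touched from above at $y_\pm$ and has gradient $q_\pm$ there. So $|q_\pm|\le2L$, and
$$\mu_0\le(4L\tau-N\tau^2)|z|+8L^2\kappa .$$
For small $\kappa$, it follows that $N\tau\le4L$ and that $\tau$ and $|z|$ are bounded below independently of $\kappa$. In particular, the maximum is interior when $N$ is large. Fix $\kappa\le\tau^2\min(1,|z|)$ so small that the errors $C\kappa$ below are less than $\mu_0$.

We have $|z_\pm-z|\le C\tau|z|$, so $x_\pm:=y_\pm\mp z_\pm h$ lie in $D$. Undoing the shears shows that they are test points of $u$. Put $b_\pm=\nabla u(x_\pm)$ and $J_\pm=1\pm h\cdot b_\pm$, so that $q_\pm=b_\pm/J_\pm$. Optimality in $x$ and in $h$ gives
$$q_++q_-=(2-N\tau^2)\,b\ \text{ for some }b\in\partial u(x),\qquad z_+q_+-z_-q_-=2Nz\,h .$$
Thus $q_+-q_-=2Nh+O(\tau)$. In particular $h\cdot(q_+-q_-)\ge N\tau^2$ for large $N$, and
$$\begin{aligned}b_+-b_-&=2Nh+O(\tau),& b_++b_--2b&=O(N\tau^2),\\ J_\pm-1&=O(\tau),& J_++J_--2&=O(N\tau^2),\\ x_\pm-x&=O(\tau),& x_++x_--2x&=O(\tau^2).\end{aligned} \tag{4.3}$$

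**Step 2: an inequality at every small volume.** We claim that
$$\varphi(b_+,m/J_+)+\varphi(b_-,m/J_-)\le2\varphi(b,m)\qquad(m\le1). \tag{4.4}$$
Put $d_\pm=u_{\pm h}-\ell_{b_\pm}/J_\pm$, and decompose $E(b,m)$ into chords $I$ parallel to $h$. We shall choose, measurably in $I$, a number $a$ such that
$$\int_I\big[d_+(y+\kappa q_++ah)+d_-(y+\kappa q_--ah)\big]\le(2-N\tau^2)\int_I\delta_b . \tag{4.5}$$
For each sign, the translated chords form a set of volume $m$. So (4.1) and (4.5) imply (4.4).

If $I\subset D$, take $a=0$. Translate $x,y_+,y_-$ by $y-x$ and use maximality. This gives (4.5) pointwise.

Otherwise, let $Z=\sup_Iu\ge0$ and $\omega=\operatorname{osc}_Iu\le L|I|$, and take $a=Z+\omega$. Step 1 gives
$$\ell_{b_+}/J_++\ell_{b_-}/J_-=(2-N\tau^2)\ell_b+\mu+O(\kappa).$$
So the left integrand in (4.5) minus the right one is at most
$$\big[u_h(y+ah)+u_{-h}(y-ah)-2u(y)\big]+N\tau^2Z-a\,h\cdot(q_+-q_-)-\mu+C\kappa .$$
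The terms after the bracket add up to at most $-N\tau^2\omega$.

To estimate the bracket, let $e=h/\tau$ and $\psi_\theta(y)=u_{\theta e}(y+a\theta e)-a$ for $|\theta|\le\tau$. Then $\psi_\theta(y)=\psi_0(y-\theta\psi_\theta(y)e)$. Hence $\psi$ is a locally Lipschitz solution of Burgers' equation
$$\partial_\theta\psi+\partial_e(\psi^2/2)=0 .$$
On $\overline I$ we have $|\psi_0|\le2\omega$, so $|\psi_\theta|\le4\omega$ and $|\partial_\theta\psi_\theta|\le8L\omega$. Therefore $\frac d{d\theta}\int_I\psi_\theta=-\frac12[\psi_\theta^2]_{\partial I}$ is Lipschitz in $\theta$, with constant $64L\omega^2\le64L^2\omega|I|$. The bracket equals $\psi_\tau+\psi_{-\tau}-2\psi_0$, so its mean over $I$ is at most $64L^2\tau^2\omega$. Thus (4.5) holds once $N\ge64L^2$.

**Step 3: the large volumes.** Return to the original $u$, and set
$$P(x,b,J)=J^{-1-p}\Big(f(x)-\int_{1/J}^\infty\varphi(b,m)\,d\nu\Big).$$
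Integrate (4.4) against $\nu$ over $(0,1)$. Since $M(b_\pm)=f(x_\pm)$ and $M(b)\le f(x)$,
$$P(x_+,b_+,J_+)+P(x_-,b_-,J_-)\le2P(x,b,1).$$
By Lemma 2.1(a), $\partial_JP$ is Lipschitz in all its variables. So by (4.3), replacing both $J_\pm$ by $1$ changes the left side by $O(N\tau^2)$. As $f\in C^{1,1}$, we get
$$\int_1^\infty\big[\varphi(b_+,m)+\varphi(b_-,m)-2\varphi(b,m)\big]d\nu\ge-CN\tau^2. \tag{4.6}$$

On the other hand, by (4.3),
$$v(b_+)+v(b_-)-2v(b)\le x_+\cdot(b_+-b)+x_-\cdot(b_--b)\le CN\tau^2 .$$
Apply Lemma 2.1(b) at $(b_++b_-)/2$ for $1\le m\le2$, and the concavity of $\Phi$ for $m>2$. Then use Lemma 2.1(a) to move from this midpoint to $b$. The left side of (4.6) is at most
$$-c|b_+-b_-|^2+CN\tau^2\le-cN^2\tau^2+CN\tau^2 .$$
For large $N$, this contradicts (4.6). ∎

## 5. The lower Hessian bound

We now begin the proof of Theorem 1(b). Suppose the first alternative fails at a point. We normalize so that this point is $0$, with $u(0)=0$ and $\nabla u(0)=0$. Then $F_0$ is a compact subset of $\Omega$.

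By Theorem 4.1, $u$ is $C^{1,1}$ near $F_0$. Choose $r,t_0\in(0,1)$ such that $\Gamma=\overline B_{2r}\subset\mathcal G$ and all the sections $S(b,t_0)$, $b\in\Gamma$, lie in a compact part of this region. For $b\in\Gamma$ we then have $M(b)=1$ and
$$|\nabla u-b|^2\le C\delta_b\ \text{ on }S(b,t_0),\qquad V(b,t)\ge ct^{n/2}\ \text{ for }t\le t_0. \tag{5.1}$$

**Proposition 5.1.** *The Legendre transform $v$ is $C^{1,1}$ near $0$.*

*Proof.* Let $\eta(b)=(r^2-|b|^2)_+$ and $k=4/(2-s)$. For small $h\neq0$, put $w=\Delta_hv$ and $N=|h|^{-2}\max_{\overline B_r}\eta^kw$. We must bound $N$ independently of $h$.

Let the maximum be attained at $b$. Write $\eta_0=\eta(b)$ and $w_0=w(b)$, so that $N|h|^2\le w_0\le C|h|$. With $A$ to be fixed, set
$$t_1=A|h|^2/w_0=A\eta_0^k/N,\qquad m_1=V(b,t_1).$$
Assume that $N$ is large compared with $A$.

*Volumes $m\le m_1$.* By maximality, there is a vector $\xi$ with
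$$w(b')\le w_0+\xi\cdot(b'-b)+Cw_0\eta_0^{-2}|b'-b|^2\qquad\text{for }|b'-b|\le c\eta_0 .$$
By (5.1), this applies to $b'=\nabla u(y)$ for every $y\in S(b,t_1)$. Lemma 2.1(d) and (5.1) then give
$$\Delta_h\varphi(b,m)\ge-Cw_0\eta_0^{-2}\varphi(b,m).$$
This also holds for $m\le|F_b|$, since then $\varphi(b,m)=0$. Moreover,
$$\int_0^{m_1}\varphi\,d\nu\le C\int_0^{t_1}V^{-p}dt\le Ct_1^{1-s/2}=C\eta_0^2(A/N)^{1-s/2}.$$

*Volumes $m>m_1$.* Here $T\ge t_1\ge cA|h|$. Fix $A$ large. For small $h$, Lemma 2.1(c) gives
$$\Delta_h\varphi(b,m)\ge m\big[w_0-C|h|^2/t_1-C|h|^2(1+T)\big]\ge m\big[w_0/2-C|h|^2(1+T)\big].$$
Where $T\le1$, the last error term is at most $w_0/4$. Where $T>1$ we have $m\ge c$, so by Lemma 2.1(a) it contributes at most $C|h|^2$ to the $\nu$-integral. Also $m_1\le C$.

Adding the two ranges,
$$0=\Delta_hM(b)\ge w_0\big[c-C/N-C(A/N)^{1-s/2}\big].$$
Hence $N$ is bounded. ∎

It follows that $F_0=\partial v(0)=\{0\}$, that $\nabla u$ is bi-Lipschitz near $0$, and that
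$$cI\le D^2u\le CI\quad\text{a.e. near }0. \tag{5.2}$$

## 6. Separating the large sections

Choose a smooth convex $\Psi$ on $(0,\infty)$ with $\Psi(m)=m^{-p}$ near $0$ and $\Psi(m)=0$ for $m\ge m_2$. By scaling, $m_2$ can be taken as small as we wish. Put
$$H(m)=m^{-p}-\Psi(m),\qquad\mathcal T(b)=\int_0^\infty H(V(b,t))\,dt .$$

**Lemma 6.1.** *$\mathcal T$ is $C^{2,1}$ near $0$.*

*Proof.* Fix a unit vector $e$, and let
$$A_j(b,\sigma)=\int_{\{u(y)-b\cdot y<\sigma\}}(e\cdot y)^j\,dy .$$
Then $\mathcal T(b)=\int H(A_0(b,\sigma))\,d\sigma$. Since $F_0=\{0\}$, there is $\sigma_0>0$ such that the integrand vanishes for $\sigma\le\sigma_0$ and small $b$.

Split the integral by a dyadic partition of unity $\chi_\lambda(\sigma)$, supported in $(\lambda,4\lambda)$, with $\lambda\ge\sigma_0/4$. In estimating one piece, we may assume by mollification that $u$ is smooth.

The radial function $\rho(\theta,\sigma)$ of $\{u-b\cdot y<\sigma\}$ is positive, increasing and concave in $\sigma>0$. On $(\lambda,4\lambda)$ it is at most $C\lambda$, by (2.2). Write $a=A_0(0,\lambda)$, which is comparable to $A_0(b,\sigma)$ in this range. Primes on $A_j$ denote $\sigma$-derivatives. In polar coordinates, concavity gives
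$$|A_j'|\le C\lambda^{j-1}a,\qquad\int_\lambda^{4\lambda}|A_j''|\,d\sigma\le C\lambda^{j-1}a .$$

We have $e\cdot\nabla_bA_j=A_{j+1}'$. After one integration by parts, the third derivative of the piece in the direction $e$ is therefore
$$\int\Big[-\partial_\sigma\big(\chi_\lambda H'(A_0)\big)A_3''+3\chi_\lambda H''(A_0)A_1'A_2''+\chi_\lambda H'''(A_0)(A_1')^3\Big]d\sigma .$$
Since $|H^{(j)}(m)|\le Cm^{-p-j}$, this is $O(\lambda a^{-p})$, and so is the piece itself. Finally, $\sum_\lambda\lambda A_0(0,\lambda)^{-p}\le CM(0)$. As $e$ is arbitrary, the lemma follows by polarization. ∎

Write $w[y,z]=w(y+z)-w(y)-\nabla w(y)\cdot z$. For $x$ near $0$, define
$$K(x,z)=\int_0^\infty\mathbf 1_{E(\nabla u(x),m)}(x+z)\,\Psi''(m)\,dm=-\Psi'\big(V(\nabla u(x),u[x,z])\big),$$
$$L_xw(y)=\int w[y,z]\,K(x,z)\,dz .$$
By (5.2), $0\le K\le C|z|^{-n-s}$, and $K\ge c|z|^{-n-s}$ on some ball $|z|\le\rho_1$. The support of $K(x,\cdot)$ is as small as we wish if $m_2$ is small. We always choose $m_2$ so that $L_x$ only involves the neighborhood of $0$ where the regularity obtained so far holds.

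By (2.1) and the minimality of $E(b,m)$, for $x,y$ near $0$,
$$L_xu(y)\ge L_yu(y)=g(y),\qquad\text{where } g:=1-\mathcal T(\nabla u). \tag{6.1}$$

## 7. Hölder continuity of the Hessian

We run an Evans–Krylov argument on $u$ and $v$ simultaneously.

**Two families of subsolutions.** For $w=|h|^{-2}\Delta_hu$, (6.1) and Lemma 6.1 give
$$\int w[x,z]K(x,z)\,dz\ge|h|^{-2}\Delta_hg(x)\ge-C\big(1+|\nabla w(x)|\big). \tag{7.1}$$
For $w=|h|^{-2}\Delta_hv$ and $b=\nabla u(x)$, integrating Lemma 2.1(d) against $\Psi''dm$ gives
$$\int w\big[b,\nabla u(x+z)-b\big]K(x,z)\,dz\ge|h|^{-2}\Delta_h\mathcal T(b)\ge-C .$$
After the bi-Lipschitz substitution $z\mapsto\nabla u(x+z)-b$, this also has the form (7.1), with a kernel obeying the same kind of bounds. In both cases $0\le w\le C$.

**A weak Harnack inequality.** Fix a center near $0$. Let $B_r$ denote balls about it, and put $\bar w(r)=\sup_{B_r}w$. Let $R$ be a fixed radius such that $B_R$ contains all the points involved. For small $r$, (7.1) implies
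$$\frac1{|B_r|}\int_{B_r}(\bar w(r)-w)\le C\Big[\bar w(r)-\bar w(r/2)+r^s\!\int_r^R\frac{\bar w(\rho)-\bar w(r)}{\rho^{1+s}}\,d\rho+r^s\Big]. \tag{7.2}$$

To see this, we argue as in [S]. Take $d>\bar w(r)-\bar w(r/2)$ and a standard cutoff $\zeta$, equal to $1$ on $B_{r/2}$ and supported in $B_{3r/4}$. The maximum of $Z=w+d\zeta$ on $\overline B_r$ exceeds $\bar w(r)$, so it is attained at some $x\in B_{3r/4}$. There $|\nabla w|\le Cd/r$. Since $1<s<2$, (7.1) yields
$$\int\big(Z(x+z)-Z(x)\big)K(x,z)\,dz\ge-C-Cd\,r^{-s}.$$
On $B_r$, use $Z(x)-Z\ge(\bar w(r)-w-d)_+$ and the lower bound for $K$. On $\partial B_\rho$ with $\rho>r$, use $Z-Z(x)\le\bar w(\rho)-\bar w(r)$ and the upper bound. This gives (7.2).

Letting $h\to0$ along a unit vector $\xi$, we obtain (7.2) for $w=u_{\xi\xi}$ and $w=v_{\xi\xi}$. The suprema are now essential suprema, and countably many $r$ are excluded.

**Decay of oscillation.** There is a finite set $\Xi$ of unit vectors such that, for symmetric matrices $cI\le X,Y\le CI$,
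$$|Y-X|\le C\sum_{\xi\in\Xi}\Big[\big(\xi\cdot(Y-X)\xi\big)_++\big(\xi\cdot(Y^{-1}-X^{-1})\xi\big)_+\Big]. \tag{7.3}$$
Indeed, $Y^{-1}-X^{-1}\ge-X^{-1}(Y-X)X^{-1}$. So one of the two differences has an eigenvalue at least $c|Y-X|$, and a fine net detects it.

Fix $x_1$ near $0$. Let $\Sigma(r)$ be the sum of the $\bar w(r)$ over the functions $u_{\xi\xi}$, with center $x_1$, and $v_{\xi\xi}$, with center $\nabla u(x_1)$, for $\xi\in\Xi$. Fix a small $\theta>0$. Let $r_k=\theta^kr_0$ avoid the excluded radii, and put
$$d_k=\Sigma(r_k)-\Sigma(r_{k+1}),\qquad a_k=\theta^{sk}+\sum_{j\le k}\theta^{s(k-j)}d_j .$$
At $r=r_k$, the right side of (7.2) is at most $Ca_k$.

Recall that $\nabla u$ is bi-Lipschitz and $D^2v(\nabla u)=(D^2u)^{-1}$ a.e. Apply (7.3) to $X=D^2u(y)$ and $Y=D^2u(y')$. Bound the terms at $y'$ by their suprema, and average in $y$. With (7.2), this gives the second inequality in
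$$c\big(\Sigma(r_{k+1})-\Sigma(0+)\big)\le\operatorname*{osc}_{B_{\sqrt\theta\,r_k}(x_1)}D^2u\le Ca_k .$$
The first holds because $\theta$ is small.

Set $e_k=2(\Sigma(r_{k+1})-\Sigma(0+))+a_k$. Since $a_k=\theta^sa_{k-1}+d_k$,
$$e_{k-1}-e_k=d_k+(1-\theta^s)a_{k-1}\ge(1-\theta^s)a_k\ge c\,e_k .$$
So $e_k$ decays geometrically, uniformly in $x_1$. Hence $u\in C^{2+\alpha}$ near $0$ for some $\alpha>0$.

## 8. From $C^{2+\alpha}$ to $C^{3+s}$

Suppose $u\in C^\gamma$ near $0$, where $\gamma>2$ is not an integer. Then
$$x\mapsto|z|^{n+s}K(x,z)\ \text{ is bounded in }C^{\gamma-2},\text{ uniformly in }z. \tag{8.1}$$
Indeed, $K=-\Psi'\big(|z|^nn^{-1}\int_{\mathbb S^{n-1}}\lambda^n\,d\theta\big)$, where $\lambda=\lambda(x,z,\theta)>0$ solves
$$|z|^{-2}u[x,\lambda|z|\theta]=|z|^{-2}u[x,z].$$
By (5.2), $\lambda$ is bounded above and below, and the $\lambda$-derivative of the left side is bounded below. By Taylor's formula, both sides are bounded in $C^{\gamma-2}$ as functions of $(x,\lambda)$. So $\lambda$ is bounded in $C^{\gamma-2}$ as a function of $x$. This is immediate if $\gamma<3$, and follows from the implicit function theorem if $\gamma>3$.

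The next lemma uses a frequency-localized maximum principle, an idea found in [WZ].

**Lemma 8.1.** *Let $w\in C^{\gamma'}(\mathbb R^n)$ have compact support, with $\gamma'>s$. Suppose there are affine functions $P_x$ with bounded coefficients such that*
$$|L_xw(y)-P_x(y)|\le C|y-x|^\beta\qquad\text{for }x,y\text{ near }0.$$
*If $\beta>0$, $s+\beta\le\gamma'+1$ and $s+\beta\notin\mathbb Z$, then $w\in C^{s+\beta}$ near $0$.*

*Proof.* Let $w_j$, $j\ge1$, be the Littlewood–Paley pieces of $w$. Then $\|w_j\|_\infty+2^{-j}\|\nabla w_j\|_\infty\le C2^{-j\gamma'}$. For fixed $x$, the operator $L_x$ commutes with convolution, and $L_xw$ is bounded. Hence $|L_xw_j(x)|\le C2^{-j\beta}$ for $x$ near $0$.

Let $\chi$ be a cutoff supported near $0$. Choose the sign in $Z=\pm\chi w_j$ and a point $x$ so that $Z(x)=Q:=\|Z\|_\infty$. The product rule gives
$$|L_xZ(x)|\le C2^{-j\beta}+C2^{j(s-1-\gamma')}.$$

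Take an even Schwartz function $\phi\ge0$ of integral $1$, and put $\phi_j=2^{jn}\phi(2^j\cdot)$. Choose its Fourier support so small that $\phi_j*w_j=0$. Then $|\phi_j*Z(x)|\le C2^{-j(\gamma'+1)}$. Also $K(x,z)\ge c2^{js}\phi_j(z)$ for $|z|\le\rho_1$. Therefore
$$-L_xZ(x)=\int\big(Q-Z(x+z)\big)K(x,z)\,dz\ge c2^{js}\big(Q-C2^{-j(\gamma'+1)}\big).$$
Thus $\|\chi w_j\|_\infty\le C2^{-j(s+\beta)}$. The Littlewood–Paley characterization of Hölder spaces gives the conclusion. ∎

We apply the lemma finitely many times, each time after a cutoff and, if necessary, with a smaller $m_2$. Intermediate exponents are decreased slightly to avoid integers and borderline cases. Write $r=|x-y|$.

**First stage.** Suppose $u\in C^{2+\alpha}$ with $0<\alpha<s-1$. Then
$$|u[x,z]-u[y,z]|\le C\min\big(r^\alpha|z|^2,\ r|z|^{1+\alpha}\big).$$
Using (6.1) twice, and then (8.1),
$$0\le L_xu(y)-g(y)\le\int\big(u[y,z]-u[x,z]\big)\big(K(x,z)-K(y,z)\big)dz\le Cr^{2+2\alpha-s}.$$
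We have $g\in C^{1+\alpha}$ and $2+2\alpha-s<1+\alpha$. So Lemma 8.1 gives $u\in C^{2+2\alpha}$. Iterating, $u\in C^\gamma$ for some $\gamma>1+s$.

**Second stage.** Suppose $u\in C^\gamma$ with $\gamma>1+s$. Let $w=u_\xi$ and $\beta=\min(\gamma-2,2)$. By (6.1), the $C^1$ function $y\mapsto L_xu(y)-g(y)$ has a minimum at $y=x$. Hence
$$L_xw(x)=g_\xi(x). \tag{8.2}$$
Consequently,
$$L_xw(y)=g_\xi(y)-\int w[y,z]\big(K(y,z)-K(x,z)\big)dz .$$

By Lemma 6.1, $g_\xi=-\nabla\mathcal T(\nabla u)\cdot\nabla w$ differs from an affine function of $y$ by $O(r^\beta)$. If $\beta<1$, the integral is $O(r^\beta)$ by (8.1). If $\beta>1$, then $|w[y,z]-w[x,z]|\le Cr^{\beta-1}|z|^2$, so replacing $w[y,z]$ by $w[x,z]$ costs $O(r^\beta)$. By (8.1), the remaining integral is affine in $y$ up to $O(r^\beta)$.

Lemma 8.1 now gives $w\in C^{s+\beta}$. That is, $\gamma$ improves to $\min(\gamma+s-1,\,3+s)$. After finitely many steps, $u\in C^{3+s}$ near $0$. Together with (5.2), this proves Theorem 1(b). ∎

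## 9. Proof of Theorem 2

### Stability and existence

Part (b) of the next lemma is a local version of the Perron method in [CS]. Sub- and supersolutions refer to $M=\lambda$ in $\Omega$, for a constant $\lambda>0$.

**Lemma 9.1.** *(a) Locally uniform limits of uniformly Lipschitz subsolutions are subsolutions. The same holds for supersolutions.*

*(b) Let $\underline u\le\overline u$ be Lipschitz convex functions, with $\underline u$ a subsolution and $\overline u$ a supersolution. Then the supremum $u$ of all subsolutions lying between them is a weak solution.*

*Proof.* (a) Let $x$ be a test point of the limit. The approximating functions have test points $x_k\to x$ with converging slopes, at which they lie below paraboloids of fixed opening on a fixed neighborhood. Their section volumes satisfy $V_k(t)\ge ct^{n/2}$ for $t\le1$, $V_k(t)\ge ct^n$ for $t\ge1$, and $\liminf V_k\ge V$. The reverse Fatou lemma gives $M\ge\lambda$.

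For supersolutions, let $b\in\mathcal G$ be a subgradient of the limit at $x\in\Omega$. It is a limit of subgradients of the approximating functions at points $x_k\to x$. The section volumes converge, and Fatou's lemma gives $M(b)\le\lambda$.

(b) Raising a function while keeping a supporting plane shrinks the corresponding sections, and so increases $M$. Thus the maximum of two subsolutions is a subsolution. By (a), $u$ is a subsolution.

Suppose $M(b)>\lambda$ for some $b\in\partial u(x)$, $x\in\Omega$. Then $F_b$ is compact, so it is the closed convex hull of its exposed points. If $u=\overline u$ at all of them, then $\overline u=\ell_b$ on $F_b$. In that case $\ell_b$ supports $\overline u$ at $x$, which forces $M(b)\le\lambda$. So $u(y)<\overline u(y)$ at some exposed point $y$.

Let $e$ be an outward direction exposing $y$, and set $\ell^\varepsilon(y')=\ell_b(y')+\varepsilon\,e\cdot(y'-y)+\varepsilon^2$. As $\varepsilon\to0$, the sets $\{u<\ell^\varepsilon\}$ shrink to $y$. For small $\varepsilon$ we therefore have $\max(u,\ell^\varepsilon)\le\overline u$. By Fatou's lemma we also have
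$$\int_0^\infty|\{u<\ell^\varepsilon+t\}|^{-p}dt>\lambda .$$
So $\max(u,\ell^\varepsilon)$ is a subsolution. It exceeds $u$ at $y$, which is a contradiction. ∎

Constants $\lambda$ and radii can be normalized to $1$ by replacing $u$ with $c\,u(\rho\,\cdot)$.

### Proof of Theorem 2(a)

**The example.** Let $\overline u=(|x|-1)_+$ and $\underline u=\max\{\epsilon(|x|-1),\,|x|-1\}$. In $B_1$, the function $\overline u$ has $M=\lambda_0:=|B_1|^{-p}/(s-1)$.

At a point of $B_1\setminus\{0\}$, the section of $\underline u$ of height $t$ lies, after a rotation, in the ellipsoid $\{|y|-\epsilon y_1<1-\epsilon+t\}$. Hence, at such points,
$$M\ge\lambda:=(1-\epsilon^2)^{p(n+1)/2}(1-\epsilon)^{1-s}\lambda_0 .$$
Fix $\epsilon$ so small that $\lambda>\lambda_0$.

Lemma 9.1 gives a radial weak solution $u=U(|x|)$ of $M=\lambda$ in $B_1$, equal to $|x|-1$ outside $B_1$. Its slopes in $B_1$ have length at most $\epsilon$, so they lie in $\mathcal G$. By Proposition 3.1, the equation holds pointwise. Since $u\ne\overline u$, we have $u(0)<0$. So the second alternative of Theorem 1(b) holds at $0$.

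The inverse profile $r=U^{-1}$ is concave, and $r'$ jumps at $0$:
$$r'(0-)\ge1/\epsilon>1=r'(0+).$$

Suppose $u\in C^{3+s+\varepsilon}$ near $0$, with $s+\varepsilon<2$. Choose $m_2$ small as in Section 6, and write $g=\lambda-\mathcal T(\nabla u)$. The $x$-derivatives of $u_\xi[x,z]$ up to order two are $O(|z|^{s+\varepsilon})$. So (8.1) and (8.2) give $g\in C^3$. Hence $\mathcal T=\lambda-g(\nabla v)$ is $C^3$ near $0$. We show that this is false.

**The tail is not $C^3$.** Write $\mathcal T(\beta)$ for $\mathcal T(\beta e_1)$. Let $\rho_\theta$, $\theta\in\mathbb S^{n-1}$, be the radial function of $\{u-\beta y_1<\sigma\}$. With $\tau_\theta=\sigma+\beta\theta_1\rho_\theta$,
$$\rho_\theta=r(\tau_\theta),\qquad D_\theta:=\partial_\sigma\rho_\theta=\frac{r'(\tau_\theta)}{1-\beta\theta_1r'(\tau_\theta)} .$$
In the notation of Lemma 6.1, with $e=e_1$, an integration by parts gives
$$\mathcal T''(\beta)=-\int H''(A_0)\big(A_0'A_2'-(A_1')^2\big)d\sigma=-\iiint W\,D_\theta D_{\theta'}\,d\theta\,d\theta'd\sigma,$$
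where
$$W=\tfrac12H''(A_0)\,(\rho_\theta\theta_1-\rho_{\theta'}\theta_1')^2(\rho_\theta\rho_{\theta'})^{n-1}.$$
This identity passes from smooth profiles to $U$ by mollification. Indeed, $r'$ converges boundedly a.e. on the relevant range, and the bounds of Lemma 6.1 are uniform. By symmetry,
$$\mathcal T''=-I_1+I_2,\qquad I_1=\iiint WD_\theta^2,\qquad I_2=\tfrac12\iiint W(D_\theta-D_{\theta'})^2 .$$

In $I_1$, use $\tau=\tau_\theta$ as the variable in place of $\sigma$. Then
$$D_\theta^2\,d\sigma=\frac{r'(\tau)^2\,d\tau}{1-\beta\theta_1r'(\tau)} .$$
For fixed $\tau$, the weight $W$ is Lipschitz in $\beta$ with constant $C(1+|\tau|)^{-s}$. It is differentiable at $\beta=0$ whenever $r$ is differentiable at $\tau$. By dominated convergence, $I_1$ is differentiable at $0$.

Next, $I_2(0)=0$. Where $A_0\le m_2$ and $W\neq0$, the profile $r$ is $C^2$, so $D_\theta-D_{\theta'}=O(\beta)$. Where $A_0>m_2$, we have $W\ge0$. Consider the set
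$$|\sigma|\le|\beta|/4,\qquad\theta_1>1/2,\qquad\theta_1'<-1/2 .$$
On it, for small $\beta$, the numbers $\tau_\theta$ and $\tau_{\theta'}$ have opposite signs. So the jump of $r'$ gives $W(D_\theta-D_{\theta'})^2\ge c$. Therefore $I_2(\beta)\ge c|\beta|-C\beta^2$, and $\mathcal T''$ is not differentiable at $0$. ∎

### Proof of Theorem 2(b)

**The case $s<n/(n-1)$.** After subtracting constants, any sequence of $L$-Lipschitz solutions has a locally uniformly convergent subsequence. The limit is a weak solution by Lemma 9.1(a), and it is $C^1$ in $B_1$ by Proposition 3.1. When convex functions converge to a $C^1$ function, their gradients converge locally uniformly. Equicontinuity follows.

**The case $s>n/(n-1)$.** Here $n\ge3$ and $p(n-1)>1$. Our barriers are modeled on the example in [C]. Fix $q\ge2$ with $q\,(p(n-1)-1)\ge s/2$. For $x=(x',x_n)$, put
$$w_k(x)=\max_{0\le a\le1}\big[(1+a)|x'|-a^q\min(1+x_n,k)\big].$$
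Set $\underline u=w_2$ and $\overline u=w_{1/2}$. These are Lipschitz convex functions, with $|x'|\le\underline u\le\overline u$ and $\overline u(0)=0$.

We first show that $\underline u$ is a subsolution in a small ball $B_\rho$, for some $\lambda>0$. Its test points there have $x'\ne0$, and we may assume $x'=|x'|e_1$. The maximum is attained at some $a=\epsilon\in(0,1/2)$, and the tangent plane is $(1+\epsilon)y_1-\epsilon^q(1+y_n)$.

Let $y$ belong to the section of height $\epsilon^q$. Taking $a=\epsilon$ and $a=2\epsilon$ gives
$$|y'|-y_1<\epsilon^q,\qquad y_n<2,\qquad\epsilon^{1-q}|y'|<1+(2^q-1)(1+y_n).$$
So $|y_n|\le2$, $|y'|\le C\epsilon^{q-1}$, and $|y_i|\le C\epsilon^{q-1/2}$ for $1<i<n$. The volume of the section is thus at most $C\epsilon^{(n-1)q-n/2}$. By the choice of $q$,
$$M\ge c\,\epsilon^{\,q-p(n-1)q+s/2}\ge c=:\lambda .$$

Now let $\overline u^{(j)}\ge\overline u$ be radial mollifications converging to $\overline u$, and set
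$$\underline u_j=\underline u+A(|x|-R_j)_+,\qquad\overline u_j=\overline u^{(j)}+A(|x|-R_j)_+,\qquad R_j\ge1 .$$
The functions $\underline u_j$ are still subsolutions.

For large $j$, the function $\overline u^{(j)}$ is smooth and does not depend on $x_n$ in $\{x_n>-1/4\}$. So as $R_j\to\infty$, the volume of each section of $\overline u_j$ at points of $B_\rho$ tends to infinity, uniformly in the point. These volumes are also at least $c_j\max(t^{n/2},t^n)$, independently of $R_j$. By dominated convergence, $\overline u_j$ is a supersolution for large $R_j$.

Lemma 9.1 gives uniformly Lipschitz weak solutions $u_j$ with $\underline u_j\le u_j\le\overline u_j$. Their slopes in $B_\rho$ are bounded independently of $j$ and $A$. Fix $A$ larger than this bound. Since $u_j\ge A(|x|-R_j)_+$, all these slopes have bounded sections. By Proposition 3.1, each $u_j$ solves the equation pointwise in $B_\rho$.

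Any subsequential limit of the $u_j$ is at least $|x'|$ and vanishes at $0$, so it is not differentiable at $0$. Hence the gradients $\nabla u_j$ are not equicontinuous on $B_{\rho/2}$. ∎
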